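# Functional Pruning for Multiple Changepoints Takes Almost Linear Time, Whatever the Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Functional pruning algorithms such as pDPA and FPOP solve multiple changepoint problems exactly. They are quadratic in the worst case but close to linear in practice. Romano, Eckley, Fearnhead and Rigaill explained this for one fitted change, by a bound that does not depend on the noise distribution, and asked for an extension to several changes. We give one. Suppose that $n$ independent real observations fall into $K$ regimes, each with an arbitrary distribution. Then pDPA and FPOP store $Kn^{o(1)}$ candidate changepoints in expectation, uniformly in the distributions, the exponential family loss, the number of fitted changes and the penalty. The main step extends Andersen's bound for the convex hull of a random walk: for fixed $k$ and $K$, on average only $(\log n)^{O(k)}$ segmentations with $k$ changes are uniquely optimal for some choice of segment parameters. This also bounds the cost of constrained models.

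**Keywords:** Changepoints; Convex hull; FPOP; pDPA; Random walk.

## 1 Introduction

Many changepoint methods minimise a cost over all segmentations of a series, either with a given number of changes or with a penalty for each change. Dynamic programming solves both problems in time quadratic in the length of the series (Auger and Lawrence, 1989; Jackson et al., 2005). That is too slow for genomic or sensor data, so implementations prune the list of possible locations of the last change.

Inequality pruning gives linear expected time, under suitable conditions, when the number of true changes is proportional to the length (Killick et al., 2012). It helps little when changes are rare. Functional pruning works well in that case too. It underlies pDPA (Rigaill, 2015), FPOP (Maidstone et al., 2017; see also Johnson, 2013) and their constrained versions (Hocking et al., 2020).

The evidence for its speed is mostly empirical. Rigaill (2015) proved an average-case bound for one special loss. Romano et al. (2023), in their analysis of FOCuS, showed that the candidates for a *single* change are vertices of the convex hull of the cumulative sums. A theorem of Andersen (1954) then gives $O(\log n)$ expected candidates for any continuous i.i.d. noise. Their paper ends by asking for the expected complexity of pDPA with several changes, of FPOP, and of the constrained algorithm GFPOP.

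The single-change result has since been extended to exponential families (Ward et al., 2024) and to multivariate data (Pishchagina et al., 2023). Simpler pruning rules for several changes have also been proposed (Tatti, 2013; Runge et al., 2025; Romano et al., 2026). The last of these papers still reports the small number of candidates kept by functional pruning as an empirical finding.

The difficulty is that, with several changes, a candidate need only be a hull vertex from its own previous change onwards. That change is selected by the data and may be very close. We resolve this for pDPA and FPOP with no assumption on moments, densities or tails. Counts, binary data and heavy-tailed noise are all covered, and the loss may be misspecified.

Section 2 gives a polylogarithmic bound for a fixed number of fitted changes. Section 3 gives a bound that holds for all numbers of changes and all penalties at once. Section 4 treats constrained models and obtains a logarithmic bound for large penalties. Section 5 says what remains open. The two main proofs are in the appendices.

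## 2 Fixed number of changes

### 2.1 Problem Set-up and Background

We make one assumption on the data throughout.

**Assumption.** The real observations $x_1,\dots,x_n$, $n\ge3$, are independent. The indices split into $K$ intervals, called *regimes*, and observations in the same regime have the same distribution.

We write $(s,t]$ for $\{s+1,\dots,t\}$ and $S_t$ for $x_1+\dots+x_t$. The symbol $C$ denotes an absolute constant, and $C_k$, $C_\delta$ denote constants that depend only on their subscript. Their values may change from line to line.

The loss is
$$\gamma(x,\mu)=A(\mu)-\mu x,$$
where $\mu$ ranges over an interval on which $A$ is continuous and strictly convex. Up to reparametrisation and terms free of $\mu$, this includes the squared error, Poisson, binomial, negative binomial and gamma losses. The cost of a segment $I$ is $\mathcal C(I)=\inf_\mu\sum_{i\in I}\gamma(x_i,\mu)$, which we take to be finite.

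Let $F_k(t)$ be the least cost of splitting $x_{1:t}$ into $k$ non-empty segments. For $k$ changes, pDPA stores the function
$$Q^k_n(\mu)=\min_{k\le t\le n}q^k_t(\mu),\qquad q^k_t(\mu)=F_k(t)+\sum_{i=t+1}^n\gamma(x_i,\mu),$$
and updates it by $Q_n^k=\min\{F_k(n),\,Q^k_{n-1}+\gamma(x_n,\cdot)\}$. Its set of *candidates* is
$$\mathcal I^k_n=\{\tau:\ \text{for some }\mu,\ q^k_\tau(\mu)<q^k_t(\mu)\text{ for all }t\ne\tau\}.$$
We call such a $\mu$ a *witness* for $\tau$.

FPOP with penalty $\beta>0$ does the same over $0\le t\le n$, with $F_k(t)$ replaced by $F(t)=\min_k\{F_k(t)+k\beta\}$ and $F(0)=0$. Write $\mathcal I_n(\beta)$ for its candidates.

Two of the functions $q_t$ cross at most twice, so the stored function has fewer than twice as many pieces as there are candidates (Rigaill, 2015). We count minimising a piece, or finding its roots, as one operation. The cost of an iteration is then proportional to the number of candidates.

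### 2.2 Extreme segmentations: a convex hull for $k$ changes

A *$k$-segmentation* of $x_{1:n}$ is a vector $\boldsymbol\tau$ with $0\le\tau_1<\dots<\tau_k<n$. Set $\tau_0=0$ and $\tau_{k+1}=n$, so only the first segment may be empty. A *score* is a vector $\ell=(\ell_0,\dots,\ell_k)$ of affine functions $\ell_j(x)=a_jx+b_j$. Put
$$\ell(\boldsymbol\tau,x)=\sum_{j=0}^k\ \sum_{i\in(\tau_j,\tau_{j+1}]}\ell_j(x_i).$$

Call $\boldsymbol\tau$ *extreme* if it is the unique maximiser of some score, and let $\mathcal V_k(x)$ be the set of extreme $k$-segmentations. If each segmentation is represented by its segment lengths and sums, these are the vertices of the resulting polytope. Every score therefore attains its maximum on $\mathcal V_k(x)$. Such polytopes are familiar from parametric inference (Pachter and Sturmfels, 2004).

**Theorem 1.** *For every $k\ge1$,*
$$\mathbb E\,\#\mathcal V_k(x_{1:n})\le C_kK^k(\log n)^{14k}.$$

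The proof is in Appendix A. The hard case is when all $k$ changes lie in a short block, since there are many such blocks. We assign to each configuration a *depth*, a lower bound on the chance that fresh data can match its score. Configurations of small depth seldom occur. A configuration of large depth is matched in many other blocks, and it beats them all only if it sits at a hull vertex of an embedded random walk.

The exponent must grow linearly in $k$. Up to a constant, the score equals $\sum_j\sum_{i\le\tau_j}(\ell_{j-1}-\ell_j)(x_i)$, and the differences $\ell_{j-1}-\ell_j$ can be chosen freely. So any $k$ interior vertices of the convex minorant of $(t,S_t)$ form an extreme segmentation. For continuous i.i.d. data, Andersen's theorem and Jensen's inequality give $\mathbb E\,\#\mathcal V_k\ge(1-o(1))(\log n)^k/k!$.

**Lemma 2.**

*(a) If $\boldsymbol\tau$ is extreme and has $k'\ge1$ changes in $[s,t)$, then these form an extreme $k'$-segmentation of $x_{s+1:t}$.*

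*(b) Let $\tau\in\mathcal I_n^k$ and $1\le s\le\tau<t\le n$. Suppose that a segmentation attaining $F_k(\tau)$ has $k'$ changes in $[s,t)$, counting $\tau$. Then $\tau$ is the last change of a member of $\mathcal V_{k'}(x_{s+1:t})$.*

**Proof:** Moving those $k'$ changes within $[s,t)$ gives a valid segmentation and alters the score only on $(s,t]$. This proves (a).

For (b), use a witness $\mu$ after $\tau$. Give the earlier segments parameters so close to optimal that the total loss is below $q^k_{t'}(\mu)$ for every $t'\ne\tau$. With these parameters fixed, minus the loss is a score. Maximise it over the positions of the $k'$ changes in $[s,t)$, choosing an extreme maximiser. The loss does not increase, so the last change is still $\tau$. □

**Corollary 3.** *For every $k\ge1$, $\ \mathbb E\,\#\mathcal I_n^k\le C_kK(\log n)^{14k}$.*

**Proof:** Apply Lemma 2(b) with $(s,t]$ equal to each regime, omitting $x_1$ from the first. Then apply Theorem 1 to that regime for each $k'\le k$. □

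## 3 Unknown number of changes

Corollary 3 does not suffice when $k$ grows with $n$. Nor does it cover FPOP, which may fit many changes to heavy-tailed noise. Our main result removes both restrictions. Let
$$\mathcal I_n^*=\bigcup_{k\ge1}\mathcal I_n^k.$$
If $\tau\in\mathcal I_n(\beta)$ and $F(\tau)=F_k(\tau)+k\beta$, then $\tau\in\mathcal I_n^k$, because $F(t)\le F_k(t)+k\beta$ for all $t\ge k$. Hence $\mathcal I_n(\beta)\subseteq\mathcal I_n^*\cup\{0\}$ for every $\beta$.

**Theorem 4.** *For every $\delta>0$,*
$$\mathbb E\,\#\mathcal I_n^*\le C_\delta Kn^\delta .$$
*Consequently FPOP has expected running time at most $C_\delta Kn^{1+\delta}$ for every penalty, and pDPA with up to $k_{\max}$ changes has expected running time at most $C_\delta k_{\max}Kn^{1+\delta}$.*

The constant does not depend on the distributions or the loss. One set contains the candidates for all penalties, so the penalty may be chosen from the data. The factor $K$ cannot be removed: Runge et al. (2025) construct deterministic data on which nothing is pruned, and such data satisfy our assumption with $K=n$.

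The proof is in Appendix B. It shows that a candidate which has survived $m$ observations has only boundedly many changes in any nearby window of length $m^{1-\delta}$. Otherwise some of those changes could be moved into its long final segment at no extra cost, and it would have been pruned. Theorem 1 then applies to each window.

## 4 Extensions

### 4.1 Constrained models

Constraints on the segment parameters only restrict the scores that can arise. So, under any such constraints, the optimal cost is a minimum over extreme segmentations. For the up and down constraints of Hocking et al. (2020), this gives quasi-linear expected time when $k$ and $K$ are fixed.

**Corollary 5.** *Prescribe, for each of $k$ changes, that the parameter may not decrease, or that it may not increase. The optimal cost of $x_{1:n}$, as a function of the last parameter, has at most $C_kK^k(\log n)^{14k+1}$ pieces in expectation.*

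**Proof:** The function is the lower envelope of $V=\#\mathcal V_k(x_{2:n})\le n^k$ functions, one for each extreme segmentation. Each is built by alternately adding a segment loss and taking a running infimum. These operations preserve convexity, and a running infimum adds at most one piece. So each function has at most $k+1$ pieces, of the form $dA(\mu)-s\mu+c$. Two such pieces coincide or cross at most twice. The Davenport–Schinzel bound (Sharir and Agarwal, 1995) gives at most $C_kV\log(2V)$ pieces for the envelope. Now use Theorem 1. □

### 4.2 A logarithmic bound for large penalties

For squared error, a short argument recovers the rate of FOCuS when the penalty dominates the noise. Write $x_i=f_i+\varepsilon_i$, with $f$ constant on each regime. Let $\Lambda=\max_I|\sum_{i\in I}\varepsilon_i|/\sqrt{\#I}$, the maximum being over intervals.

**Theorem 6.** *For the loss $(x-\mu)^2$, $\mu\in\mathbb R$,*
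$$\mathbb E\,\#\mathcal I_n(\beta)\le4K(1+\log n)+(n+1)\,\mathbb P(12\Lambda^2>\beta).$$

For centred $\sigma$-sub-Gaussian noise and $\beta\ge72\sigma^2\log n$, a union bound makes the last term at most 2.

**Proof:** Suppose $12\Lambda^2\le\beta$. Take a regime $(a,b]$ and translate the data so that $f=0$ on it. Let $\tau\in(a,b)$ be a candidate with witness $\mu$. Let $I=(\rho,\tau]$, with mean $\nu$, be the last segment of an optimal segmentation of $x_{1:\tau}$. Moving $\tau$ with $\nu$ and $\mu$ fixed shows that $\tau$ is a vertex of the hull of $\{(t,S_t):\rho\le t\le n\}$, as in Romano et al. (2026). If $\rho\le a$, it is therefore a vertex of the hull over $[a,b]$.

Suppose $\rho>a$ and put $I'=(\tau,b]$. First compare $\tau$ with $b$, fitting the value 0 on $(\rho,b]$. This gives $\#I'(\mu-\bar x_{I'})^2\le2\Lambda^2$, so $\sqrt{\#I'}\,|\mu|\le(1+\sqrt2)\Lambda$. Comparing $\tau$ with $\rho$ gives $\#I(\nu-\mu)^2\ge\beta$. If $\#I\le\#I'$, these imply $\beta\le(2+\sqrt2)^2\Lambda^2$, which is false. Hence $\tau-\rho>b-\tau$.

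Let $(\rho',\rho]$, with mean $\nu'$, be the segment before $I$. If $\rho'\ge a$, merging it with $I$ would cost at most $2\Lambda^2$ and save $\beta$. So $\rho'<a$. We may move the change $\rho$ to $a$ and fit 0 on $(a,\tau]$, or extend $\nu'$ over $I$. These two comparisons give the same inequalities as before, with $\nu'$ for $\mu$ and $I'=(a,\rho]$. Hence $\tau-\rho>\rho-a$.

It follows that $\rho<(a+b)/2<\tau$, so $\tau$ is a vertex of the hull over $[\lceil(a+b)/2\rceil,b]$. By Andersen's theorem, each of the two hulls has at most $2(1+\log n)$ vertices in expectation when the law is continuous. A sufficiently small perturbation destroys no vertex, so Fatou's lemma extends this to every law. □

## 5 Discussion

Independence and a common distribution within each regime are enough to make pDPA and FPOP almost linear. The constants are very large, however, and the $o(1)$ in Theorem 4 decays very slowly. We have proved the $O(\log n)$ rate seen in simulations only in the setting of Theorem 6. Whether it holds for all distributions and penalties remains open. We also do not cover GFPOP with an unbounded number of constrained changes, or losses such as the biweight that are not affine in the data.

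Theorem 1 is specific to scalar observations. For distinct points on a circle, take $\ell_0=\ell_2=0$ and let $\ell_1$ be positive at only one observation. This gives $n-1$ extreme 2-segmentations, so a multivariate version needs assumptions on the noise.

## Appendix A. On the expected number of extreme segmentations

### A.1 Assumptions and definitions

Fix $T\ge3$ and put $L=\log T$. Except in the proof of Theorem 1 itself, the observations in this appendix are i.i.d. Define
$$u_d(s)=\min\{\mathbb P(S_d\ge s),\mathbb P(S_d\le s)\},\qquad \omega_d(s)=\frac1{\max\{u_d(s),1/T\}}.$$
Since $\mathbb P(u_d(S_d)\le\epsilon)\le2\epsilon$, we have
$$1\le\omega_d\le T,\qquad \mathbb E\,\omega_d(S_d)\le1+2L\le3L.\tag{1}$$

**Certificates.** A Borel set $E\subseteq\mathbb R^n$ *matches* $(\boldsymbol\tau,x)$ at the score $\ell$ if
$$\max_{\boldsymbol\tau'}\ell(\boldsymbol\tau',y)\ge\ell(\boldsymbol\tau,x)\quad\text{for all }y\in E.$$
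A *certificate of level $p$* is a finite family of sets, each of probability at least $p$, that contains a match at every score.

**Depth.** Let $n\le T$ be a power of two, and let $\boldsymbol\tau$ be a $k$-segmentation of $x_{1:n}$. Take the least power of two $w$ such that all changes lie in $[(j-1)w,jw)$ for some $j$. Cut the data into *blocks* of length $w$, and let $B$ be the $j$th block. Put $m=\min\{j,\,n/w+1-j\}$, so there are at least $m-1$ blocks on each side of $B$.

Let $s$ and $s'$ be the sums of the data before and after $B$. Write $u=u_{(j-1)w}(s)$ and $u'=u_{n-jw}(s')$, with corresponding weights $\omega$ and $\omega'$.

We define the *local depth* $p$ and the *depth* $D$ by induction on $k$.

- If $k=1$, then $w=1$, and we set $p=u_1(x_{\tau_1+1})$.
- If $k\ge2$, each half of $B$ holds at least one change. We let $p$ be the product of the depths of the restrictions to the two halves.

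In both cases,
$$D=2^{-12}\,uu'\min\{1,mp/L\}\quad\text{if }u,u'\ge1/T,\qquad D=0\quad\text{otherwise.}$$

This is a variant of halfspace depth, whose link with hull vertices is classical (Bárány and Larman, 1988). Multiplying independent tail probabilities is as in the counting of Pareto maxima (Bentley et al., 1978).

### A.2 Main result

Let $W_k$ be the maximum, over powers of two $n\le T$, of
$$\mathbb E\sum_{\boldsymbol\tau\in\mathcal V_k(x_{1:n})}\frac1{\max\{D,\,n/T\}}.$$
Every term is at least 1, so $W_k$ bounds the expected number of extreme segmentations.

**Proposition 7.** $W_k\le C_kL^{14k-7}$.

**Overview of the proof.** We use two lemmas, proved in Appendix A.3.

1. Lemma 8: the restriction of $\boldsymbol\tau$ to $B$ has a certificate of level $p$ with at most $C_k$ sets.
2. Lemma 9: two independent $r$-step walks are separated with probability about $1/r$, even under the weights $\omega$ and $\omega'$.

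**Proof:** Fix $n,w,j$. Condition on the data in $B$ and fix a segmentation $\boldsymbol\tau$ whose block is $B$. This fixes $p$. With $\bar p=\max\{p,w/T\}$,
$$\frac1{\max\{D,n/T\}}\le2^{12}\,\omega\omega'\max\Big\{1,\frac L{m\bar p}\Big\}.\tag{2}$$
Indeed, if $u<1/T$, $u'<1/T$ or $p<w/T$, the right side is at least $T/n$. Otherwise (2) follows from the definition of $D$. We claim that
$$\mathbb E\Big[\frac{\mathbf 1\{\boldsymbol\tau\text{ extreme}\}}{\max\{D,n/T\}}\ \Big|\ x_B\Big]\le\frac{C_kL^5}{m\bar p}.\tag{3}$$

If $m\bar p\le40L$, this follows from (1), (2) and the independence of $\omega$ and $\omega'$. So suppose $m\bar p>40L$. Then $\bar p=p$, since $mw\le T$, and the right side of (2) is $2^{12}\omega\omega'$.

Suppose $\boldsymbol\tau$ uniquely maximises $\ell$. Put $\lambda=\ell_0-\ell_k$, and write $\lambda_i$ for the sum of $\lambda$ over block $i$. From the certificate for $B$, choose $E$ matching at $\ell-\ell_0$ and $E'$ matching at $\ell-\ell_k$. Here the same function is subtracted from every component of $\ell$.

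For a segmentation with all its changes in block $i$, the total score equals
$$\sum_{t\le n}\ell_0(x_t)+\big(\text{its }(\ell-\ell_0)\text{-score on block }i\big)-\sum_{i'>i}\lambda_{i'}.$$
There is a mirror formula using $\ell-\ell_k$. Since $\boldsymbol\tau$ is the unique maximiser,
$$\begin{aligned}\lambda_{j+1}+\dots+\lambda_i&<0&&\text{whenever block }i>j\text{ lies in }E,\\ \lambda_i+\dots+\lambda_{j-1}&>0&&\text{whenever block }i<j\text{ lies in }E'.\end{aligned}\tag{4}$$

There are at most $C_k$ pairs $(E,E')$, so fix one. Extend the data in both directions by independent observations, and group the blocks into *words*.

- To the right of $B$, a word runs up to the first block in $E'$, and then on to the next block in $E$.
- To the left of $B$, reading leftwards, a word runs up to the first block in $E$, and then on to the next block in $E'$.

Record each word by its length and its sum. These planar vectors are i.i.d. They have the same law on both sides, since each adds the same two kinds of independent piece.

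Put $r=\lfloor(m-1)p/4\rfloor\ge mp/8$. Completing $r$ words takes $2r$ successes, and each block is a success with conditional probability at least $p$. By Chernoff's bound, the first $r$ words on a given side fit within $m-1$ blocks, except with probability at most $\exp(-(m-1)p/8)\le T^{-4}$. This exception contributes at most $CT^{-2}$ to (3).

When the words fit on both sides, (4) says that the two walks of words are separated in the sense of Lemma 9. Multiply $\omega$ and $\omega'$ by the indicators that the words on their own sides fit. Permuting the first $r$ words on one side preserves the law of the data and leaves its weight unchanged. Lemma 9 therefore gives a contribution of at most $CL^5/r$, which proves (3).

Now sum (3) over $\boldsymbol\tau$ and average over $x_B$. For $k=1$, we have $\mathbb E(1/\bar p)\le3L$ by (1).

For $k\ge2$, Lemma 2(a) lets us sum only over pairs of extreme segmentations of the two halves of $B$. If their depths are $D'$ and $D''$, then
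$$\bar p\ge\max\{D',w/2T\}\max\{D'',w/2T\}.$$
The halves are independent, so the expected sum of $1/\bar p$ is at most $\sum_{i=1}^{k-1}W_iW_{k-i}$.

Finally, $\sum_j1/m\le CL$, and there are at most $CL$ values of $w$ (only one when $k=1$). Hence
$$W_1\le CL^7,\qquad W_k\le C_kL^7\sum_{i=1}^{k-1}W_iW_{k-i}.$$
The proposition follows by induction. □

**Proof of Theorem 1:** Take $T=n$. Split the regimes into at most $CKL$ intervals whose lengths are powers of two. By Lemma 2(a), an extreme segmentation restricts to an extreme segmentation on each interval that holds a change.

There are at most $C_k(KL)^i$ ways to allocate $k$ changes among exactly $i$ intervals. By independence and Proposition 7, each allocation contributes at most $C_kL^{14k-7i}$ in expectation. Sum over $1\le i\le k$. □

### A.3 Certificate and random walk lemmas

**Lemma 8.** *The restriction of $(\boldsymbol\tau,x)$ to $B$ has a certificate of level $p$, and $(\boldsymbol\tau,x)$ has a certificate of level $D$. Both have at most $C_k$ sets.*

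**Proof:** We use induction on $k$. For $k=1$, the sets $\{y\ge x_{\tau_1+1}\}$ and $\{y\le x_{\tau_1+1}\}$ form a certificate on $B$. For $k\ge2$, take all products of sets from the certificates of the two halves.

It remains to pass from $B$ to the whole series. If $D=0$, the empty set suffices. So assume $p>0$ and $u,u'\ge1/T$.

We first record how to shorten a sum. If $z$ is a median of $S_g$, $t\ge16Lg$ and $\mathbb P(S_t\ge y)\ge1/T$, then
$$\mathbb P(S_{t-g}\ge y-z)\ge\tfrac18\,\mathbb P(S_t\ge y).\tag{5}$$
To see this, form $\lfloor t/g\rfloor$ disjoint groups of $g$ summands. By Hoeffding's inequality, at least a quarter of the groups have sum at most $z$, except with probability at most $\exp(-\lfloor t/g\rfloor/8)\le1/(2T)$. By symmetry, the probability that $S_t\ge y$ and a given group has sum at most $z$ is at least $\frac14\{\mathbb P(S_t\ge y)-1/(2T)\}$. This gives (5). The same holds for lower tails.

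Fix a set $E$ in the certificate on $B$, of probability $q\ge p$. Consider the scores at which $E$ matches and for which $a_0,a_k\ge0$. The other three sign patterns are handled by reversing the corresponding inequalities below. Put
$$R=\Big\lfloor\min\Big\{\frac1{4q},\frac{m-1}{16L}\Big\}\Big\rfloor.$$

If $R=0$, use the event that block $j$ lies in $E$ and the sums before and after it are at least $s$ and $s'$. It matches, and its probability is at least $uu'q\ge D$.

If $R\ge1$, let $z_d$ be a median of $S_{dw}$ for $1\le d\le R$. Let $\Omega_d^+$ be the event that:

- the first $j-1$ blocks sum to at least $s$;
- the next $d$ blocks sum to at least $z_d$, and none of them lies in $E$;
- block $j+d$ lies in $E$;
- the remaining blocks sum to at least $s'-z_d$.

These four conditions are independent. Using (5) for the last, their probabilities are at least $u$, $\frac14$, $q$ and $u'/8$. The events $\Omega_d^+$ are disjoint, because $j+d$ is the first block in $E$ from $j$ onwards.

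On $\Omega_d^+$, placing the changes in block $j+d$ achieves a score of at least $\ell(\boldsymbol\tau,x)+\Delta_d$, where
$$\Delta_d=(a_0-a_k)z_d+(b_0-b_k)dw.$$
The mirror events $\Omega_d^-$, which use block $j-d$, have the same properties with $-\Delta_d$.

Order $1,\dots,R$ by the value of $z_d/d$. Let $H_1$ and $H_2$ consist of the first and the last $\lceil R/2\rceil$ indices. Since $\Delta_d/d$ is affine in $z_d/d$, on one of these sets all $\Delta_d$ are non-negative or all are non-positive. So one of the four events $\bigcup_{d\in H_i}\Omega^\pm_d$ matches.

These four events do not depend on the score, and each has probability at least $uu'qR/64\ge D$. Each set $E$ thus produces at most 16 sets. □

**Lemma 9.** *Let $1\le r\le T$, and let $\xi_1,\dots,\xi_r,\xi'_1,\dots,\xi'_r$ be i.i.d. in $(0,\infty)\times\mathbb R$. Let $\omega,\omega'\in[0,T]$ have means at most $3L$. Suppose that $(\omega,\xi)$ and $(\omega',\xi')$ are independent, and that the law of each is unchanged when its $r$ vectors are permuted.*

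*Say that the walks are separated if some linear form is negative on all partial sums of $\xi$ and positive on all partial sums of $\xi'$. Then*
$$\mathbb E[\omega\omega';\ \text{separated}]\le CL^5/r.$$

**Proof:** Let $M$ be the largest slope of a partial sum of $\xi$, and $M'$ the smallest slope of a partial sum of $\xi'$. Up to exchanging the two walks, separation means $M<M'$.

Fix $c$. If the $i$th partial sum of $\xi$ is $(t_i,s_i)$, put $Z_i=s_i-ct_i$, and let $Z_0=0$. Define
$$\alpha_i=\mathbb P(Z_1,\dots,Z_i<0),\quad \alpha'_i=\mathbb P(Z_1,\dots,Z_i>0),\quad U=\sum_{i=0}^r\alpha_i,\quad U'=\sum_{i=0}^r\alpha'_i.$$
We use the duality argument of Feller (1971, Chapter XII). The product $\alpha_i'\alpha_{t-i}$ is the probability that a $t$-step walk has its unique maximum at $i$. Summing over $i$ and over $0\le t\le2r$ gives $UU'\le2r+1$.

Let $N$ count the $i\in\{1,\dots,r\}$ at which $Z_i$ is a strict new minimum. Reversing the first $i$ increments shows that $\mathbb EN=U-1$ and
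$$\mathbb E[\omega N]=\sum_{i=1}^r\mathbb E[\omega;\,Z_1,\dots,Z_i<0]\ge r\,\mathbb E[\omega;\,M<c].$$
Markov's inequality, applied afresh after every $\lceil2U\rceil$ new minima, gives $\mathbb P(N\ge h\lceil2U\rceil)\le2^{-h}$ for integers $h\ge1$. Taking $h=\lceil3L\rceil$ yields
$$\mathbb E[\omega N]\le CLU\,\mathbb E\omega+1\le CL^2U.$$
The same argument applies to $\xi'$, with $U'$ in place of $U$. Therefore, for every $c$,
$$\mathbb E[\omega;\,M<c]\ \mathbb E[\omega';\,M'>c]\le\kappa,\qquad\kappa=CL^4/r.$$

Taking limits from the right, we may replace the first factor by $\phi(c)=\mathbb E[\omega;\,M\le c]$. Since $\mathbb E[\omega;\,\phi(M)\le y]\le y$,
$$\mathbb E[\omega\omega';\,M<M']\le\mathbb E\big[\omega\min\{3L,\kappa/\phi(M)\}\big]\le\int_0^{3L}\min\{3L,\kappa/y\}\,dy\le CL\kappa.\qquad\square$$

## Appendix B. On the expected number of changes stored by pDPA and FPOP

### B.1 Definitions

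The *gain* of an interval $I$ over the parameter $\mu$ is
$$g_\mu(I)=\sum_{i\in I}\gamma(x_i,\mu)-\mathcal C(I)=\sup_\nu\sum_{i\in I}\{\gamma(x_i,\mu)-\gamma(x_i,\nu)\}.$$
It is non-negative and subadditive over adjacent intervals. It is convex in $\mu$, and also convex as a function of the length and sum of $I$.

An *$r$-chain* is a sequence $t_1<\dots<t_r$. Its gain is the sum of the gains of its $r-1$ segments.

An *$(r,v)$-bridge* is a sequence $t_0<\dots<t_{r+1}$ whose first and last segments have length at least $v$. Its *price* is the cost of deleting its $r$ interior points:
$$\mathcal C((t_0,t_{r+1}])-\sum_{j=0}^r\mathcal C((t_j,t_{j+1}]).$$
Bridges are *disjoint* if they share no observation.

### B.2 Proof of Theorem 4

**Overview of the proof.** Lemma 10, proved in Appendix B.3, turns a bridge of price $y$ into a $2r$-chain of gain $2y$, at a polynomial cost in probability. A long final segment will contain such a chain. A candidate therefore cannot have two bridges of price at most $y$, while bridges of greater price are rare. We apply this at a bounded number of scales.

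**Proof:** Assume $\delta<1$ and put $\eta=\delta/100$. Fix a regime $(a,b]$ and a power of two $m\le b-a$. We will show that the expected number of $\tau\in\mathcal I_n^*$ with
$$\tau\ge a,\qquad m\le b-\tau<2m\tag{6}$$
is at most $C_\delta m^{2\delta}$. Summing over $m$ and the regimes, and then halving $\delta$, proves the theorem. We may assume that $m$ is large in terms of $\delta$. Take $T=m$ and put $a'=\max\{a,b-2m\}$.

*Scales and thresholds.* Put $w^*=\lfloor m^{1-\delta}\rfloor$ and $h=\lceil3/\eta\rceil$. For $0\le i\le\lceil1/\eta\rceil$, define
$$w_i=\min\{\lceil m^{i\eta}\rceil,w^*\},\qquad J_0=1,\quad J_{i+1}=2J_i(h+2J_i),\qquad v_i=\lceil w_i/J_i\rceil.$$
The last $w_i$ equals $w^*$. The corresponding $J_i$, which we call $J$, depends only on $\delta$.

For $i<\lceil1/\eta\rceil$ and $1\le r<2J_i$, let $Y$ be the largest price of an $(r,v_i)$-bridge in $w_{i+1}$ observations from this regime. We ignore pairs $(i,r)$ for which no such bridge fits. With $\pi=m^{-2\eta}$, choose $y_{ir}$ such that
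$$\mathbb P(Y>y_{ir})\le\pi\le\mathbb P(Y\ge y_{ir}).$$
Call such a bridge *expensive* at scale $i$ if its price exceeds $y_{ir}$.

*A good event.* With probability at least $1-C_\delta m^{-2}$, the following hold for all $i$ and $r$.

(G1) No subinterval of $[a',b]$ of length at most $w_{i+1}$ contains $h$ disjoint bridges that are expensive at scale $i$.

(G2) For every $\mu$, the interval $[b-m+1,b]$ contains a $2r$-chain whose gain over $\mu$ is at least $2y_{ir}$.

For (G1), scan a subinterval from the left, restarting whenever an expensive bridge is completed. By the strong Markov property, the probability of finding $h$ of them is at most $(2J_i\pi)^h\le m^{-3}$. Take a union bound over starting points and scales.

For (G2), we have $v_i/w_{i+1}\ge m^{-\eta}/(2J_i)$. So Lemma 10 applies with $u\ge m^{-10\eta/3}$. For each fixed $\mu$, a window of length $15w^*$ therefore contains the required chain with probability at least $m^{-\delta/2}$.

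Take $N\ge m^\delta/16$ such windows in $[b-m+1,b]$, sharing no observations. For each, the set of $\mu$ at which it has no such chain is an interval, because gain is convex in $\mu$. The intersection of these $N$ intervals equals the intersection of two of them.

Condition on a given pair of windows, and pick a point in the intersection of their intervals. The other windows are independent of this point. Hence (G2) fails for a given $(i,r)$ with probability at most
$$N^2(1-m^{-\delta/2})^{N-2}\le m^{-2}.$$

*Few changes in each window.* Assume (G1) and (G2). Let $\tau\in\mathcal I_n^k$ satisfy (6), with witness $\mu$. Fix a segmentation attaining $F_k(\tau)$, and consider its changes in $[a',b]$, including $\tau$. We show by induction that any $w_i$ consecutive integers contain at most $J_i$ of them. This is clear for $i=0$.

Suppose it holds for $i$. Then any $J_i$ consecutive segments between these changes have total length at least $w_i$, so one has length at least $v_i$. Thus any $2J_i$ consecutive segments contain an $(r,v_i)$-bridge with $1\le r<2J_i$.

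If $w_{i+1}$ consecutive integers held more than $J_{i+1}$ changes, they would hold $h+2J_i$ disjoint such bridges. By (G1), more than $2J_i$ of these are not expensive. Two of those have the same $r$.

Delete the interior changes of these two bridges. This removes $2r$ segments and raises the cost by at most $2y_{ir}$. Now add the chain $t_1<\dots<t_{2r}$ from (G2), which lies after $\tau$, using the parameter $\mu$ on $(\tau,t_1]$. The result splits $x_{1:t_{2r}}$ into exactly $k$ segments, and it gives
$$q^k_{t_{2r}}(\mu)\le q^k_\tau(\mu)+2y_{ir}-2y_{ir}.$$
This contradicts the fact that $\mu$ is a witness, and the induction is complete.

*Counting.* Cut the positive integers satisfying (6) into at most $Cm^\delta$ intervals $[s,t)$ of length at most $w^*$. Each $(s,t]$ lies in the regime. On the good event, Lemma 2(b) shows that $[s,t)$ contains at most $\sum_{k'\le J}\#\mathcal V_{k'}(x_{s+1:t})$ members of $\mathcal I_n^*$. By Theorem 1, the expected number satisfying (6) is at most
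$$C_\delta m^\delta(\log m)^{14J}+m\cdot C_\delta m^{-2}\le C_\delta m^{2\delta}.\qquad\square$$

### B.3 The gluing lemma

**Lemma 10.** *There is an absolute constant $c>0$ with the following property. Let the data be i.i.d., and let $1\le v\le w\le T$, with $T\ge3$ and $L=\log T$. Suppose that, with probability at least $\pi$, the interval $[0,w]$ contains an $(r,v)$-bridge of price at least $y$. Suppose also that*
$$u:=\frac{c\,\pi v}{wL^6}>\frac1T.$$
*Then, for each $\mu$, with probability at least $u^{15}$ the interval $[0,15w]$ contains a $2r$-chain whose gain over $\mu$ is at least $2y$.*

**Proof:** Fix $\mu$. Within $[0,w]$, let $G$ be the largest gain of an $r$-chain. Let $H$ be the largest gain of an interval of length at least $v$. Fitting $\mu$ to a whole bridge shows that its price is at most $G+2H$.

Choose $\theta\ge0$ with $\mathbb P(H>\theta)\le\pi/2\le\mathbb P(H\ge\theta)$. Then
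$$\mathbb P(G\ge y-2\theta)\ge\pi/2.\tag{7}$$
We will join two chains of gain at least $y-2\theta$ by a segment of gain at least $4\theta$.

*One good length.* Put $v'=\max\{1,\lfloor v/3\rfloor\}\ge v/6$. If $v'>1$, an interval of length at least $v$ can be cut at a multiple of $v'$ into two parts of length at least $v'$. One part has at least half its gain. If $v'=1$, no cut is needed. A union bound over starting points and the two directions gives
$$\mathbb P\Big(\max_{v'\le d\le w}g_\mu((0,d])\ge\theta/2\Big)\ge\frac{\pi v}{24w}.\tag{8}$$

By convexity, this maximum is attained at a vertex of the hull of $\{(d,S_d):v'\le d\le w\}$. At an interior vertex $d$, the walks with increments $(1,x_i)$ on its two sides are separated. Apply Lemma 9 with $\min\{d-v',w-d\}$ steps, weight $\omega_d(S_d)$ on the left and weight 1 on the right. Summing over $d$, and using (1) at the two ends, gives
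$$\mathbb E\sum_{\text{vertices }d}\omega_d(S_d)\le CL^6.$$

Compare this with (8). If $c$ is small enough, there is a pair $(d,s)$ with $v'\le d\le w$, gain at least $\theta/2$, and $\omega_d(s)\le1/u$. Since $u>1/T$, this means $u_d(s)\ge u$.

Choose $\nu$ such that $\lambda=\gamma(\cdot,\mu)-\gamma(\cdot,\nu)$ sums to at least $\theta/3$ on data of length $d$ and sum $s$. If $\theta=0$, take $\nu=\mu$. The function $\lambda$ is affine, so $Z_t=\sum_{i\le t}\lambda(x_i)$ satisfies $\mathbb P(Z_d\ge\theta/3)\ge u$.

*Many good lengths.* For $0\le t\le d$,
$$\mathbb P(Z_t\ge0)+\mathbb P(Z_{d-t}\ge0)\ge\mathbb P(Z_d\ge0)\ge u.$$
Concatenate twelve stretches of length $d$ and one of length $t$, and sum over $t$. This gives
$$\sum_{t=1}^{13w}\psi(t)\ge\frac{u^{13}v}{12},\qquad\text{where }\psi(t)=\mathbb P\big(g_\mu((0,t])\ge4\theta\big).\tag{9}$$
Set $\psi(t)=0$ for $t\le0$.

*Gluing.* Let $\sigma$ be the least $t$ such that $[0,t]$ contains an $r$-chain of gain at least $y-2\theta$. It is a stopping time, and that chain ends at $\sigma$. For $1\le z\le15w$, define $\sigma'$ in the same way, reading leftwards from $z$.

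For $0\le i,i'\le w$ with $i+i'<z$, consider the event
$$\{\sigma=i\}\cap\{\sigma'=i'\}\cap\{g_\mu((i,z-i'])\ge4\theta\}.$$
Its three parts depend on disjoint sets of observations. It produces a $2r$-chain of gain at least $2y$. For fixed $z$, these events are disjoint. The required probability is therefore at least
$$\sum_{i,i'\le w}\mathbb P(\sigma=i)\,\mathbb P(\sigma=i')\,\psi(z-i-i').$$
Average this over $z=1,\dots,15w$. By (7) and (9), the average is at least
$$\Big(\frac\pi2\Big)^2\frac{u^{13}v}{180w},$$
which is at least $u^{15}$ when $c$ is small enough. □
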